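\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bW}{\mathbb W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\mgl}{\mathfrak{gl}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\bz}{\mathbf z}
\newcommand{\sh}{\mathsf h}
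\newcommand{\se}{\mathsf e}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\T}{\otimes}
\newcommand{\vac}{|0\rangle}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Seiberg-like dualities for boundary vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costello, Dimofte and Gaiotto attached vertex algebras to boundary conditions of three-dimensional
supersymmetric gauge theories, and predicted that dual boundary conditions give isomorphic algebras.
We prove this prediction for the Giveon--Kutasov type dualities of Chern--Simons theories with fundamental
matter, in all ranks. One side is the current algebra cohomology of the functions on an arc space tensored
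with free fermions. The other side is the Dolbeault homology of the affine Grassmannian of the dual gauge group.
We also find generators and relations for the first algebra with any number of flavors, and we prove
the prediction for $U(N)$ SQCD with $N$ flavors.
\end{abstract}

\maketitle

\section*{Introduction}
This paper proves several isomorphisms of vertex algebras that are predicted by the Seiberg-like dualities of
three-dimensional gauge theories. They generalize the level-rank duality, which we recall first.

Let $V=\bC^N$, $U=\bC^n$, $\fg=\mgl(V)$ and $\fs=\msl(U)$. Let $F$ be the vertex algebra of free fermions
$\chi\in V\T U$, $\bar\chi\in V^*\T U^*$. It carries commuting actions of $\widehat\fg$ at level $n$ and of
$\widehat\fs$ at level $N$. By a theorem of Frenkel \cite{Fr}, the algebra of invariants $F^{\fg[t]}$ is the integrable
vacuum module of $\widehat\fs$. By the Borel--Weil theorem, this module is dual to the space of sections of a line
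bundle on the affine Grassmannian $\Gr$ of $SL(U)$.

Physically, these are the algebras of boundary operators of two dual Chern--Simons theories, with Neumann and
with Dirichlet boundary conditions. The duality is expected to persist when matter is added
\cite{Ah,GK,BCC}. Dimofte, Gaiotto and Paquette \cite{DGP} proposed the corresponding dual pairs of boundary conditions.
Costello, Dimofte and Gaiotto \cite{CDG} defined the vertex algebras of such boundary conditions and predicted that
dual pairs give isomorphic algebras. They proved this for the gauge group $U(1)$ with one flavor, and posed the
problem for the other dualities \cite[\S1.3]{CDG}. Another $U(1)$ case was proved by Zeng \cite{Ze}.
To our knowledge the problem has been open for all these dualities with non-abelian gauge group and matter.
The evidence consists of anomaly matching and of comparisons of Euler characteristics, called half-indices
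(see \cite{DGP}, and \cite{OS,NO} for recent work).

Here are the two algebras. Fix the numbers of flavors $a,b\ge0$. Let $B$ be the algebra of functions on the arc
space of $V^{\oplus a}\oplus (V^*)^{\oplus b}$. It is generated by commuting fields $\phi_\al\in V^*$ and
$\bar\phi_\be\in V$, where $1\le\al\le a$ and $1\le\be\le b$. The \emph{Neumann algebra} is
\[
\cN^\bullet=H^\bullet(\fg[t],\fg;B\T F).
\]
Let $C$ be the vertex algebra freely generated by central even fields $M_{\al\be}$ and odd fields $\psi_\al\in U$,
$\bar\psi_\be\in U^*$, whose only singular operator product is
\begin{equation}\label{OPE}
\psi_\al(u,z)\,\bar\psi_\be(u^*,w)\sim\frac{\langle u,u^*\rangle M_{\al\be}(w)}{z-w}.
\end{equation}
The group $SL(U)[[t]]$ acts on $C$, so $C$ defines a vector bundle on $\Gr$. The \emph{Dirichlet algebra}
$\cD_\bullet$ is the Dolbeault homology of this bundle at level $N$ (see \S\ref{sec:D}).
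The space $\cD_0$ is a quotient of the vertex algebra $\cW$ generated by $C$ and the level $N$ currents of $\fs$.
Contraction along $V$ defines a homomorphism $\Phi:\cW\to\cN^0$, which sends currents to currents and
\begin{equation}\label{Phi}
\psi_\al\mapsto\phi_\al\cdot\chi,\qquad \bar\psi_\be\mapsto\bar\phi_\be\cdot\bar\chi,\qquad
M_{\al\be}\mapsto\phi_\al\cdot\bar\phi_\be .
\end{equation}

\begin{thma}{\rm (Theorem~\ref{main} below)}
Let $N,n\ge1$ and $a,b<N+n$. Then $\cN^j=0$ and $\cD_j=0$ for $j>0$, and $\Phi$ induces an isomorphism of
vertex algebras $\cD_0\simeq\cN^0$.
\end{thma}

The Chern--Simons level is $k=N+n-(a+b)/2$ up to sign, so the hypothesis means that $k>|a-b|/2$.
For $a=b$ all non-zero levels are allowed, as in the duality of Giveon and Kutasov. Theorem A is the form of the
duality with dual group $SU(n)$. The form with dual group $U(n)$, considered in \cite[\S9.4]{DGP}, is deduced in
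Corollary~\ref{unitary}. The theorem of \cite{CDG} is the case $N=n=a=b=1$.

The invariants of $\fg[t]$ in $B$ alone were described by Linshaw and Song \cite{LS}. Our second result gives
the first and second fundamental theorems for $B\T F$, with no bound on the number of flavors.

\begin{thmb}{\rm (Theorem~\ref{FT} below)}
Let $N,n\ge1$ and let $a,b$ be arbitrary. Then $\cN^j=0$ for $j>0$ and $\Phi$ is surjective. If $n\ge2$, then
$\cD_0\simeq\cN^0$, and the ideal $\ker\Phi$ is generated by the single vector $(e_\theta t^{-1})^{N+1}\vac$,
where $e_\theta\in\fs$ is a highest root vector.
\end{thmb}

When $\max(a,b)=N+n$, the dual theory has additional fields coupled to monopole operators. For $n\ge1$ we do not
construct its boundary algebra, and Theorem B is all that we claim. For $n=0$ and $a=b=N$ the dual theory has no gauge
group, and its superpotential is $YZ\det M$ \cite[\S6.3]{DGP}. In this case the prediction holds as well.
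Let $F_{\det}$ be generated by one pair of fermions $\Gamma\in\det V$, $\bar\Gamma\in\det V^*$.

\begin{thmc}{\rm (Theorem~\ref{detYZ} below)}
For $a=b=N$ the algebra $H^\bullet(\fg[t],\fg;B\T F_{\det})$ is concentrated in degree zero. It is freely generated by
central fields $M_{\al\be}$ and two odd fields $\psi_Y,\psi_Z$ with $\psi_Y(z)\psi_Z(w)\sim\det M(w)/(z-w)$.
\end{thmc}

To prove Theorem A we view the graded duals of both algebras as modules over rings of symmetric polynomials, that is, as
sheaves on configuration spaces of the line. This point of view goes back to \cite{FS}, and it was applied to coinvariants
of Weyl modules in \cite{KL}. At a generic configuration $\Phi$ becomes the level-rank duality of conformal blocks
\cite{NT}. Where points collide the sheaves need not be locally free, and Teleman's vanishing theorem \cite{Te} bounds the
failure on each side. The main point is that the two bounds together are less than the codimension of the collision.
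This forces the cone of the comparison map to lie in one degree along the top-dimensional part of its support.
An identity of Euler characteristics then shows that the cone is zero.
Theorem C is simpler. It follows from the Howe duality for current algebras of Feigin, Khoroshkin and Makedonskyi \cite{FKM}.

Section~\ref{Background} defines the two algebras and states the results that we quote.
Theorems A, B and C are proved in Sections~\ref{Duality}, \ref{Fundamental} and \ref{SQCD} respectively.

\section{Notation and background}\label{Background}
\subsection{Notation}
The ground field is $\bC$, and vertex algebras may have odd elements. We keep the notation of the Introduction.
Until Section~\ref{SQCD} we assume that $N,n\ge1$, and we put
\[
\ka=N+n,\qquad I=\{1-N,\dots,n\}.
\]
For a graded space $Y$ we write $Y^*$ for the restricted dual, and we give degree $k$ to the dual of $Y_k$.
Thus $xt^k$ lowers degrees in a vertex algebra and raises them in its dual. Cohomology is computed with restricted
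cochains. We write $(x;q)_\infty=\prod_{i\ge0}(1-xq^i)$ and $(q)_k=\prod_{i=1}^k(1-q^i)$.

For an integer vector $\mu$ put $|\mu|=\sum\mu_i$ and $\|\mu\|=\sum|\mu_i|$. The irreducible modules of $GL(V)$ and
$GL(U)$ are denoted by $V_\mu$ and $U_\eta$. Let
\[
P=\{\la\in\bZ^N:\ \la_1\ge\dots\ge\la_N\ge\la_1-n\}.
\]
Adding or removing a box means changing one entry by $\pm1$. Any $\la\in P$ can be joined to $0$ by such steps inside $P$.
Extend $\la$ by $\la_{i+N}=\la_i-n$ and define
\[
\la^\dagger_s=\max\{i\in\bZ:\la_i\ge s\}=\sum_{i=1}^N\Big(\Big\lfloor\frac{\la_i-s}{n}\Big\rfloor+1\Big),\qquad 1\le s\le n.
\]
This transposition is a bijection from $P$ to the analogous set with $N$ and $n$ interchanged, and $|\la^\dagger|=|\la|$.
We put
\[
\rho_i=\la_i-i+1,\qquad \sigma_s=s-\la^\dagger_s,\qquad\text{so that}\qquad
\sum_{i=1}^N\rho_i+\sum_{s=1}^n\sigma_s=\sum_{c\in I}c .
\]

\begin{lem}\label{residues}
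The sequence $(\rho_N,\dots,\rho_1,\sigma_1,\dots,\sigma_n)$ is congruent modulo $\ka$ to a permutation of
$(1-N,\dots,n)$ of sign $(-1)^{|\la|}$.
\end{lem}
\begin{proof}
The $\rho_i$ are distinct modulo $\ka$, because they decrease and $\rho_{i+N}=\rho_i-\ka$. The same holds for the $\sigma_s$.
For any $i\in\bZ$ the number $\rho_i-\sigma_s=(\la_i-s)+(\la_s^\dagger-i)+1$ is positive if $\la_i\ge s$ and negative
otherwise. So all $\ka$ residues are distinct. Adding a box raises one $\rho_i$ and lowers one $\sigma_s$ by $1$,
so it interchanges two residues.
\end{proof}

\subsection{Homology of current algebras}
For $\la\in P$ let $L_\la$ be the irreducible $\widehat\fg$-module of level $n$ with top component $V_\la$.
It is the tensor product of an integrable $\widehat\msl(V)$-module and a Fock module.
For $\nu=\la^\dagger$ let $L'_\nu$ be the integrable $\widehat\fs$-module of level $N$ with top component $U_\nu$.
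The top components have degree zero. The dual of a Fock module is free of rank one over the enveloping algebra of
$\mathrm{Id}\T t\bC[t]$. Hence, in homology with coefficients in $L_\la^*\T Y$, we may drop the Fock factor and
replace $\fg$ by $\msl(V)$, provided that $\mathrm{Id}$ acts by zero.

A dominant $\mu\in\bZ^N$ is called \emph{regular} if the numbers $\mu_i-i$ are distinct modulo $\ka$. Its length is
\[
\ell(\mu)=\sum_{i<j}\Big\lfloor\frac{\mu_i-\mu_j+j-i}{\ka}\Big\rfloor .
\]
This is the length of the element of the affine Weyl group that moves $\mu$ to $P$ under the dot action.
We use the same definitions for $\bZ^n$. The next two theorems hold for $\fs$ at level $N$ as well.

\begin{thm}[\cite{GL}]\label{GL}
The space $H_\bullet(t\fg[t];L_\la^*)$ is the sum of the modules $V_\mu^*$, one for each $k\in\bZ^N$ with $|k|=0$.
Here $(\mu_i-i+1)_i$ is the decreasing rearrangement of $(\rho_i+\ka k_i)_i$. This summand has homological degree
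$\ell(\mu)$ and internal degree $\frac1{2\ka}\sum_i\big((\rho_i+\ka k_i)^2-\rho_i^2\big)$.
\end{thm}

\begin{thm}[{\cite[Theorem 0]{Te}}]\label{Tel}
Let $L$ be an irreducible integrable highest weight $\widehat\msl(V)$-module of level $n$. Let
$V_{\mu^1}(z_1),\dots,V_{\mu^\delta}(z_\delta)$ be evaluation modules at distinct points. Then
\[
H_j\big(\msl(V)[t],\msl(V);L^*\T V_{\mu^1}(z_1)\T\dots\T V_{\mu^\delta}(z_\delta)\big)
\]
is finite-dimensional, and it is zero unless all $\mu^c$ are regular and $j=\sum_c\ell(\mu^c)$.
\end{thm}

If all $\mu^c$ lie in $P$, then $H_0$ is a space of conformal coinvariants, and its dimension is given by the fusion rules
\cite{TUY}. Fusion with $V$ adds a box, and fusion with $V^*$ removes a box, in all ways that stay inside $P$.

\subsection{Level-rank duality}
The fields $\chi,\bar\chi,\psi_\al,\bar\psi_\be$ have degree $1/2$, and $\phi_\al,\bar\phi_\be,M_{\al\be}$ have degree $0$.
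All current algebras act on generating fields by the rule $[xt^k,\varphi(v,z)]=z^k\varphi(xv,z)$.

\begin{thm}[\cite{Fr}; see also \cite{NT,Ug}]\label{LR}
One has $F=\bigoplus_{\la\in P}L_\la\T L'_{\la^\dagger}$. Realize $F$ as the semi-infinite wedge space of $N$ copies of
$U[t,t^{-1}]\simeq\bigoplus_\bZ\bC$. Then the highest weight vector of the summand $\la$ is the monomial in which the
$i$-th copy is filled up to position $\la_i$.
\end{thm}

In particular, if $\la'\in P$ is obtained from $\la\in P$ by adding a box, then $\chi(z)$ has a non-zero block from the
summand $\la$ to the summand $\la'$, and $\bar\chi(z)$ has a non-zero block in the opposite direction.
By the Sugawara construction, the top of the summand $\la$ has degree
\begin{equation}\label{d}
\begin{split}
d(\la)&=\frac1{2\ka}\Big(\sum_i\la_i(\la_i+N+1-2i)+\sum_s\la_s^\dagger(\la^\dagger_s+n+1-2s)\Big)\\
&=\frac{|\la|}2+\frac1{2\ka}\Big(\sum_i\rho_i^2+\sum_s\sigma_s^2-\sum_{c\in I}c^2\Big).
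\end{split}
\end{equation}

\subsection{Dolbeault homology}\label{sec:D}
Put $G=SL(U)[[t]]$, and let $\cL$ be the ample generator of the Picard group of $\Gr$. A finite-dimensional graded
$\fs[t]$-module $Y$ defines a vector bundle $\mathcal Y$ on $\Gr$. Following \cite{CDG}, define
\[
H_j(\Gr,Y)=\varinjlim_X H^j(X,\mathcal Y^*\T\cL^N)^*,
\]
where $X$ runs over the $G$-stable Schubert varieties. This is an $\widehat\fs$-module of level $N$.
Extend the functor by direct limits and put $\cD_j=H_j(\Gr,C)$. If $n=1$, then $\Gr$ is a point and $\cD_\bullet=C$.
We use the following form of Bott's formula (compare \cite{Te}).

\begin{lem}\label{Bott}
One has $H_j(\Gr,Y)\simeq\bigoplus_\nu H_j(\fs[t],\fs;L'^*_\nu\T Y)\T L'_\nu$, where $\nu$ runs over the
integrable $\fs$-weights of level $N$.
\end{lem}
\begin{proof}
We may assume that $\dim Y<\infty$. The extended loop group acts on $L'_\nu$ with level $N$. So the $G$-equivariant bundle
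$L'_\nu\T\mathcal Y^*\T\cL^N$ on $X$, with constant first factor, is the bundle associated with the $G$-module
$L'_\nu\T Y^*$. Inversion in the loop group identifies the stack $G\backslash X$ with $G\backslash X'$ for another
Schubert variety $X'$, and turns this associated bundle into a constant one. Since $H^\bullet(X',\mathcal O)=\bC$, its
equivariant cohomology is $H^\bullet(\fs[t],\fs;L'_\nu\T Y^*)$. Dualize the Leray spectral sequence of $X$ and pass to the
limit. This gives
\[
H_i\big(\fs[t],\fs;L'^*_\nu\T H_j(\Gr,Y)\big)\Longrightarrow H_{i+j}(\fs[t],\fs;L'^*_\nu\T Y).
\]
By the Borel--Weil--Bott theorem \cite[Ch.~VIII]{Ku}, the total homology of an irreducible $Y$ is either zero or an
irreducible integrable module, and $H_\bullet(\Gr,U_\eta)=H_0(\Gr,U_\eta)=L'_\eta$ if $\eta$ is integrable.
So every $H_j(\Gr,Y)$ is a finite direct sum of modules $L'_\eta$. For $Y=U_\eta$ the spectral sequence and
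Theorem~\ref{GL} show that $H_i(\fs[t],\fs;L'^*_\nu\T L'_\eta)$ is $\bC$ if $i=0$ and $\nu=\eta$, and zero otherwise.
Hence the spectral sequence degenerates for every $Y$, which proves the formula.
\end{proof}

As an $\widehat\fs$-module, $\cW$ is induced from $C$. By the lemma and Frobenius reciprocity, $\cD_0$ is the maximal
integrable quotient of $\cW$. Let $\overline\cW$ be the quotient of $\cW$ by the vertex ideal generated by
$(e_\theta t^{-1})^{N+1}\vac$; for $n=1$ put $\overline\cW=\cW$. This quotient is integrable.
The fields in \eqref{Phi} are $\fg[t]$-invariant and satisfy \eqref{OPE}, and $(e_\theta t^{-1})^{N+1}\vac=0$ in $F$.
So $\Phi$ is well defined and factors as
\begin{equation}\label{factor}
\cW\twoheadrightarrow\cD_0\twoheadrightarrow\overline\cW\longrightarrow\cN^0 .
\end{equation}
Whenever $\cD_0\to\cN^0$ is bijective, $\cD_0=\overline\cW$ is a quotient vertex algebra of $\cW$, and the bijection is an
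isomorphism of vertex algebras.

\section{Level-rank duality with matter}\label{Duality}
\subsection{Characters}
All our algebras have a flavor multidegree $\pi=(p_1,\dots,p_a;r_1,\dots,r_b)$. The fields $\phi_\al,\psi_\al$ contribute
$1$ to $p_\al$, the fields $\bar\phi_\be,\bar\psi_\be$ contribute $1$ to $r_\be$, and $M_{\al\be}$ contributes to both.
Put $p=\sum p_\al$, $r=\sum r_\be$ and $m=p+r$. By Theorem~\ref{LR} and Lemma~\ref{Bott},
\begin{equation}\label{decomp}
\begin{split}
\cN^j_\pi&=\bigoplus_\la H_j(\fg[t],\fg;L_\la^*\T B_\pi^*)^*\T L'_{\la^\dagger},\\
\cD_{j,\pi}&=\bigoplus_\la H_j(\fs[t],\fs;L'^*_{\la^\dagger}\T C_\pi)\T L'_{\la^\dagger},
\end{split}
\end{equation}
where both sums run over $\la\in P$ with $|\la|=p-r$.

From now on we fix $\la$, put $\nu=\la^\dagger$, and consider only those $\pi$ for which $p-r=|\la|$.
For a graded $\fs[t]$-module $Y$ on which $t$ has degree $1$, let
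\[
\cK(Y)=\Hom_\fs\big(\Lambda^\bullet(t\fs[t])\T L'^*_\nu,\,Y\big)
\]
be the relative Chevalley--Eilenberg complex spanned by homogeneous maps. The functor $\cK$ is exact. Define
\[
\cV_\pi=H_0(\fg[t],\fg;L_\la^*\T B_\pi^*),\qquad \cK_\pi=\cK(C_\pi^*).
\]
Then $H^j(\cK_\pi)$ is dual to the multiplicity of $L'_\nu$ in $\cD_{j,\pi}$. An element of $\cV_\pi$ is a map
$\cN^0_\pi\to L'_\nu$. Composition with $\Phi$ gives a map
\[
\Phi^*:\cV_\pi\to H^0(\cK_\pi),
\]
which raises degrees by $d(\la)$.

Let $\cI_\la$ and $\cJ_\la$ be the $q$-graded Euler characteristics of $H_\bullet(\fg[t],\fg;L_\la^*\T B_\pi^*)$ and of
$\cK_\pi$, summed over $\pi$ with the weights $\prod x_\al^{p_\al}\prod y_\be^{r_\be}$. Put
$Z=\prod_{\al,\be}(x_\al y_\be;q)_\infty^{-1}$ and
\begin{align*}
\sh(w)&=\sum_j\sh_jw^j=\prod_\al(x_\al w;q)^{-1}_\infty\prod_\be(y_\be/w;q)^{-1}_\infty,\\
\se(w)&=\sum_j\se_jw^j=\prod_\al(-q^{1/2}x_\al w;q)_\infty\prod_\be(-q^{1/2}y_\be/w;q)_\infty .
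\end{align*}
All series are formal power series in $x$ and $y$. The characters of $B^*$ and $C$ are $\prod_{i=1}^N\sh(w_i)$ and
$Z\prod_{s=1}^n\se(w_s)$. So $V_\mu$ has multiplicity $\det(\sh_{\mu_i-i+j})$ in $B^*$, and $U_\eta$ has multiplicity
$Z\det(\se_{\eta_s-s+c})$ in $C$. Filter the coefficients by degree and apply Theorem~\ref{GL}.
Since translations have even length, we get
\begin{align}
\cI_\la&=\sum_{k\in\bZ^N,\ |k|=0}q^{\frac1{2\ka}\sum((\rho_i+\ka k_i)^2-\rho_i^2)}
\det\big(\sh_{\rho_i+\ka k_i+j-1}\big)_{i,j=1}^N,\label{I}\\
\cJ_\la&=Z\sum_{k\in\bZ^n,\ |k|=0}q^{-\frac1{2\ka}\sum((\sigma_s+\ka k_s)^2-\sigma_s^2)}
\det\big(\se_{c-\sigma_s-\ka k_s}\big)_{c,s=1}^n.\label{J}
\end{align}
Only finitely many terms contribute to each $\pi$.

We compare these series as complementary minors. Rains and Spiridonov \cite{RS} treat transformations of elliptic
hypergeometric integrals in a similar way.

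\begin{prop}\label{char}
If $a,b<\ka$, then $\cJ_\la=q^{d(\la)}\cI_\la$.
\end{prop}
\begin{proof}
Let $\zeta$ be a new variable and put $\omega_j=\zeta^jq^{j^2/2\ka}$. For $f(w)=\sum f_jw^j$ let $\Lambda(f)$ be the
column vector with entries $\sum_{j\equiv i}\omega_jf_j$, where $i\in\bZ/\ka$. We order the residues as in
Lemma~\ref{residues}. Let $A$ be the square matrix with columns $A_c=\Lambda(w^c\sh)$, $c\in I$.

{\it Step 1.} We claim that
\begin{equation}\label{detA}
\det A=(-1)^{|\la|}Z\prod_{c\in I}\omega_c .
\end{equation}
One has $\Lambda(w^\ka f)=\tau\Lambda(f(qw))$, where $\tau=\zeta^\ka q^{\ka/2}$. For $f=w^c\sh(w)\prod_\be(1-y_\be/w)$ this
says that $\Lambda(w^cP_c\sh)=0$, where
\[
P_c(w)=w^\ka\prod_\be(1-y_\be/w)-\tau q^c\prod_\al(1-x_\al w).
\]
Since $a,b<\ka$, the polynomial $P_c$ is monic of degree $\ka$ with constant term $-\tau q^c$.

The substitution $x_\al\mapsto qx_\al$ replaces $A_c$ by $A_c-x_\al A_{c+1}$. So it multiplies $\det A$ by the determinant of
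multiplication by $1-x_\al w$ modulo $P_{1-N}$. This is $x_\al^\ka P_{1-N}(1/x_\al)=\prod_\be(1-x_\al y_\be)$.
Similarly, $y_\be\mapsto qy_\be$ replaces $A_c$ by $A_c-y_\be A_{c-1}$, and multiplies $\det A$ by
$P_{-N}(y_\be)/P_{-N}(0)=\prod_\al(1-x_\al y_\be)$. The series $Z$ transforms in the same way. So $\det A/Z$ does not depend
on $x$ and $y$. Setting $x=y=0$ and using Lemma~\ref{residues}, we get \eqref{detA}.

{\it Step 2.} Put $\tilde\se(w)=\se(-q^{-1/2}w)=\prod_\al(x_\al w;q)_\infty\prod_\be(qy_\be/w;q)_\infty$. Define a matrix
$A'$ by $A'_{c,i}=\sum_{j\equiv i}\omega_j^{-1}\tilde\se_{c-j}$, where $c\in I$ and $i\in\bZ/\ka$. Then
\[
(A'A)_{c',c}=\sum_{k\in\bZ}\zeta^{\ka k}q^{\ka k^2/2+kc'}\,[w^{c'-c+\ka k}]\ \tilde\se(q^{-k}w)\sh(w).
\]
For $k<0$ all exponents of $w$ in $\tilde\se(q^{-k}w)\sh(w)$ are at least $b(k+1)$, while
$c'-c+\ka k<\ka(k+1)\le b(k+1)$. So these terms vanish. For $k\ge0$ all exponents are at most $ak$. If $c'\ge c$, only the
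term with $k=0$ and $c'=c$ survives, and it equals $1$. Thus $A'A$ is upper unitriangular. It follows that the last $n$
rows of $A'$ and of $A^{-1}$ have the same maximal minors.

{\it Step 3.} By Jacobi's identity, the upper left $N\times N$ minor of $A$ equals $\det A$ times the lower right
$n\times n$ minor of $A'$. By \eqref{I}, the coefficient of $\zeta^{\sum\rho_i}$ in the first minor is
$q^{\sum\rho_i^2/2\ka}\cI_\la$. By \eqref{J}, the coefficient of $\zeta^{-\sum\sigma_s}$ in the second minor is
$(-q^{-1/2})^{|\la|}q^{-\sum\sigma_s^2/2\ka}\cJ_\la/Z$. The proposition follows from \eqref{detA} and \eqref{d}.
\end{proof}

\subsection{Lengths}
Let $\ell_k$ be the maximal length of a regular $\mu\in\bZ^N$ with $\|\mu\|\le k$. Let $\ell'_k$ be the same maximum for $\bZ^n$.

\begin{lem}\label{length}
One has $\ell_1=\ell'_1=0$ and $\ell_k+\ell'_k\le k-2$ for $k\ge2$. For $k\ge\ka$ one has $\ell_k\le k-1-n$.
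\end{lem}
\begin{proof}
Let $\mu$ be regular and put $\xi_i=\mu_i-i$. For fixed $i$, the remainders of $\xi_i-\xi_j$ modulo $\ka$, $j>i$, are
distinct and positive. So their sum is at least $\sum_{j>i}(j-i)$. Therefore
\begin{equation}\label{linear}
\ka\,\ell(\mu)\le\sum_{i<j}(\mu_i-\mu_j)\le(N-1)\|\mu\|.
\end{equation}
This proves the first and the last assertions. It also gives $\ell_k+\ell'_k\le k-2k/\ka$, which is less than $k-1$ if $k>\ka/2$.

Now let $2\le k\le\ka/2$. If $\ell(\mu)>0$, then $\xi_1-\xi_N>\ka$, so $\|\mu\|\ge n+2$. Likewise $\ell'_k>0$ implies
$k\ge N+2$. So at most one of $\ell_k,\ell'_k$ is non-zero, and then $k\ge3$. By symmetry it suffices to show that
$\ell(\mu)\le\|\mu\|/2$ whenever $\|\mu\|<\ka$.

Let $h$ be the number of non-negative entries of $\mu$. Then $\xi_N\ge-h-1-\|\mu\|\ge-h-\ka$. So the numbers
$\xi_j+c\ka$ with $c\ge1$ are at least $-h$. They are distinct from each other and from all $\xi_i$. The length $\ell(\mu)$
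counts the triples $(i,j,c)$ with $c\ge1$ and $\xi_j+c\ka<\xi_i$. There are none with $i>h$. For $i\le h$ the interval
$[-h,\xi_i)$ contains exactly $\mu_i$ integers other than $\xi_{i+1},\dots,\xi_h$. Hence $\ell(\mu)$ is at most the sum of
the positive entries of $\mu$. The same bound applies to the dual weight, which has the same length. Adding the two bounds
gives $2\ell(\mu)\le\|\mu\|$.
\end{proof}

\subsection{Modules over symmetric polynomials}
In this subsection $a$ and $b$ are arbitrary. Let $S_\pi=\prod S_{p_\al}\times\prod S_{r_\be}$ and
$R_\pi=\bC[z_1,\dots,z_m]^{S_\pi}$. Put $\mathbf V=V^{\T p}\T(V^*)^{\T r}$ and $\mathbf U=U^{\T p}\T(U^*)^{\T r}$.
Evaluate functionals on $\phi(z_1)\cdots\bar\phi(z_m)\vac$ and on $\psi(z_1)\cdots\bar\psi(z_m)\vac$, with the flavors
prescribed by $\pi$. This gives
\begin{equation}\label{correlators}
B_\pi^*\simeq(\mathbf V\T\bC[z_1,\dots,z_m])^{S_\pi},\qquad C_\pi^*\hookrightarrow\mathbf U^*\T\bC(z_1,\dots,z_m).
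\end{equation}
The second map is injective by locality, because the fields $\psi_\al,\bar\psi_\be$ generate $C$.

For each flavor and each $k\ge0$ there is an operator on $B$ and on $C$ that kills the vacuum, and whose commutator with a
generating field multiplies the field by $z^k$ if it carries that flavor and is zero otherwise.
These operators commute with $\fg[t]$, with $\fs[t]$ and with $\Phi$. Under \eqref{correlators} they act as power sums.
So $B_\pi^*$ and $C_\pi^*$ are torsion-free $R_\pi$-modules, $\cK_\pi$ is a complex of $R_\pi$-modules, and $\Phi^*$ is
$R_\pi$-linear. The module $H^0(\cK_\pi)$ is torsion-free, since it consists of maps to $C^*_\pi$.

We call $\pi$ \emph{multilinear} if all its entries equal $1$. In this case $S_p\times S_r$ acts by permuting the flavors.
By polarization, the objects attached to a general $\pi$ are the $S_\pi$-invariants in the multilinear ones.

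A closed point $\bz$ of $\operatorname{Spec}R_\pi$ determines a multiset of $m$ complex numbers. Let $m_1,\dots,m_\delta$ be its
multiplicities. Put $\delta(\bz)=\delta$, let $\delta_2(\bz)$ be the number of indices with $m_c\ge2$, and put
$\ell(\bz)=\sum\ell_{m_c}$ and $\ell'(\bz)=\sum\ell'_{m_c}$. By Lemma~\ref{length},
\begin{equation}\label{key}
\ell(\bz)+\ell'(\bz)\le m-\delta(\bz)-\delta_2(\bz).
\end{equation}
A general point $\bz$ of an irreducible subvariety of dimension $s$ satisfies $\delta(\bz)\ge s$.

\begin{prop}\label{Neumann}
One has $H_j(\fg[t],\fg;L_\la^*\T B_\pi^*)=0$ for $j>0$. The module $\cV_\pi$ is finitely generated and torsion-free,
and its projective dimension at $\bz$ is at most $\ell(\bz)$.
\end{prop}
\begin{proof}
Drop the Fock factor and replace $\fg$ by $\msl(V)$. The module $B_\pi^*$ is a direct summand of
$\mathbf V\T\bC[z_1,\dots,z_m]$. So it is free over $R_\pi$, and the composition factors of its fiber at $\bz$ are tensor
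products of evaluation modules $V_{\mu^c}$ at distinct points, with $\|\mu^c\|\le m_c$.

The chain complex consists of free graded $R_\pi$-modules that are bounded below and have finite-dimensional components.
By Theorem~\ref{Tel}, its fiber at $\bz$ has finite-dimensional homology, in degrees at most $\ell(\bz)$.
Split off a contractible graded summand to get a minimal complex. The case $\bz=0$ shows that the minimal complex is bounded
and has finite rank. Its localization at any $\bz$ is homotopy equivalent to a free complex of length at most $\ell(\bz)$.

Let $\fp$ be a prime of height $h$, and let $\bz$ be a general point of its zero set. By \eqref{key}, either $\ell(\bz)=0$ or
$\ell(\bz)<h$. Recall the acyclicity lemma \cite{PS}: over a regular local ring of dimension $h$, a finite free complex of
length at most $h$ has no higher homology if that homology has finite length. Applied to a minimal prime of the support, it
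shows that the higher homology vanishes. The bound on the projective dimension follows. At a prime of height $h>0$ this
dimension is less than $h$, so the prime is not associated to $\cV_\pi$.
\end{proof}

The algebra $C$ is free over $\bC[\pa^jM_{\al\be}]$. Its quotient $\bar C$ by the ideal generated by all $\pa^jM_{\al\be}$ is
the exterior algebra on the $\pa^j\psi_\al$ and $\pa^j\bar\psi_\be$. We relate $C$ and $\bar C$ in two ways.

For a matrix $\mathbf k=(k_{\al\be})$ of non-negative integers, let $|\mathbf k|$ be the sum of its entries. Let $\pi-\mathbf k$
be $\pi$ minus the multidegree of $\prod M_{\al\be}^{k_{\al\be}}$, and put
\[
S_{\mathbf k}=\bigotimes_{\al,\be}S^{k_{\al\be}}(\bC[z]),\qquad
\Lambda_{\mathbf k}=\bigotimes_{\al,\be}\Lambda^{k_{\al\be}}(\bC[z]).
\]
Then $S_{\mathbf k}$ is a ring of partially symmetric polynomials in $|\mathbf k|$ variables, and $\Lambda_{\mathbf k}$ is a
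free $S_{\mathbf k}$-module of rank one. There is a finite morphism
\begin{equation}\label{finite}
\operatorname{Spec}R_{\pi-\mathbf k}\times\operatorname{Spec}S_{\mathbf k}\to\operatorname{Spec}R_\pi,
\end{equation}
which adds each coordinate of type $(\al,\be)$ to the configuration twice, with flavors $\al$ and $\be$. If it sends
$(\bz',\mathbf w)$ to $\bz$, then $\ell(\bz')\le\ell(\bz)$ and $\ell'(\bz')\le\ell'(\bz)$.

First, the powers of the ideal $(\pa^jM_{\al\be})$ give a finite filtration of $C_\pi^*$ with
\begin{equation}\label{filtration}
\operatorname{gr}C_\pi^*=\bigoplus_{\mathbf k}\bar C^*_{\pi-\mathbf k}\T S_{\mathbf k}.
\end{equation}
Second, the dual of the Koszul resolution of $\bar C$ is a finite exact sequence
\begin{equation}\label{Koszul}
0\to\bar C_\pi^*\to C_\pi^*\to Y^1\to Y^2\to\cdots,\qquad
Y^k=\bigoplus_{|\mathbf k|=k}C^*_{\pi-\mathbf k}\T\Lambda_{\mathbf k}.
\end{equation}
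Both constructions respect $\fs[t]$ and the flavor operators. The algebra $\fs[t]$ acts trivially on $S_{\mathbf k}$ and
$\Lambda_{\mathbf k}$, and $R_\pi$ acts through \eqref{finite}.

Let $S$ be $S_{\mathbf k}$ or $\Lambda_{\mathbf k}$. The degree $i$ part of $\cK(Y\T S)$ is $\prod_j\cK(Y)_{i-j}\T S_j$. So
the map $\cK(Y)\T S\to\cK(Y\T S)$ is a quasi-isomorphism whenever the internal grading of $H^\bullet(\cK(Y))$ is bounded below.
We use this without further comment. For a complex $\cK$, we write $\depth_\bz\cK$ for the least $i$ such that the local
cohomology $H^i_\bz(\cK)$ is non-zero.

\begin{prop}\label{Dirichlet}
The modules $H^j(\cK_\pi)$ are finitely generated, and they vanish at $\bz$ for $j>\ell'(\bz)$. Moreover,
$\depth_\bz\cK(\bar C_\pi^*)\ge m$.
\end{prop}
\begin{proof}
The module $\bar C^*_\pi$ consists of the $S_\pi$-antiinvariants in $\mathbf U^*\T\bC[z_1,\dots,z_m]$, so it is free. Let $Y$
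be its $R_\pi$-dual. Then $\cK(\bar C_\pi^*)$ is the graded $R_\pi$-dual of the chain complex with coefficients in $L'^*_\nu\T Y$.
The first two paragraphs of the previous proof apply to this chain complex. So $\cK(\bar C_\pi^*)$ is homotopy equivalent to a
finite free complex, which can be chosen locally at $\bz$ to lie in degrees $0,\dots,\ell'(\bz)$.
This gives the bound on the depth. The other assertions follow from \eqref{filtration}.
\end{proof}

The next lemma is the part of the level-rank duality of conformal blocks that we need. The proof uses the bases of paths
from \cite{TUY,NT}.

\begin{lem}\label{injective}
The map $\Phi^*:\cV_\pi\to H^0(\cK_\pi)$ is injective.
\end{lem}
\begin{proof}
We may assume that $\pi$ is multilinear. By a path we mean a sequence $\la=\la^0,\la^1,\dots,\la^m=0$ in $P$ such that
$\la^{j-1}$ is obtained from $\la^j$ by adding a box if $j\le p$, and by removing a box if $j>p$. By the fusion rules, the rank
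of $\cV_\pi$ is the number of paths. Since $\cV_\pi$ is torsion-free, it suffices to show that the rank of $\Phi^*$ is at
least this number.

Let $T(z)\in\Hom(\mathbf V,V_\la)\T\Hom(\mathbf U,U_\nu)\T\bC(z_1,\dots,z_m)$ be the component of
\[
\chi(z_1)\cdots\chi(z_p)\bar\chi(z_{p+1})\cdots\bar\chi(z_m)\vac
\]
in the top $V_\la\T U_\nu$ of the summand $\la$. Apply $\Phi^*$ to the class of an element of $V_\la^*\T\mathbf V$, restrict the
result to $U_\nu^*\subset L'^*_\nu$, and use \eqref{correlators}. By \eqref{Phi}, we get the contraction of that element with $T(z)$.
So the rank of $\Phi^*$ is at least the rank of the two-factor tensor $T(z)$ over $\bC(z_1,\dots,z_m)$.

A field $Y(v,z)$ from $L_\mu$ to $L_{\mu'}$ with $[xt^k,Y(v,z)]=z^kY(xv,z)$ for all $k\in\bZ$ is determined by its top
block. This block lies in $\Hom_\fg(V\T V_\mu,V_{\mu'})$, which has dimension one if $\mu'$ is $\mu$ plus a box, and is zero otherwise.
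Hence the block of $\chi(z)$ between the summands $\mu$ and $\mu'$ of $F$ is a power of $z$ times $Y(z)\T Y'(z)$.
Here $Y'(z)$ is a field of the same kind for $\widehat\fs$, and both top blocks are independent of $z$. By Theorem~\ref{LR},
both top blocks are non-zero when $\mu'$ is $\mu$ plus a box. The same applies to $\bar\chi(z)$. Therefore
\[
T(z)=\sum_{\text{paths }\gamma}(\text{a monomial in }z)\cdot g_\gamma\T g'_\gamma,
\]
where $g_\gamma$ and $g'_\gamma$ are power series in $z_2/z_1,\dots,z_m/z_{m-1}$. Their constant terms are the compositions
of the Clebsch--Gordan maps along $(\la^j)_j$ and along $((\la^j)^\dagger)_j$. For distinct paths these compositions are
linearly independent. So each of the families $(g_\gamma)$ and $(g'_\gamma)$ is linearly independent over the fraction field
of the power series ring. The rank of $T(z)$ is thus the number of paths.
\end{proof}

\subsection{The duality theorem}
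Let $\cQ_\pi$ be the cone of $\Phi^*:\cV_\pi\to\cK_\pi$, with the grading of $\cV_\pi$ shifted by $d(\la)$.
Its cohomology is finitely generated. By Lemma~\ref{injective} and Proposition~\ref{Dirichlet},
\begin{equation}\label{range}
H^j(\cQ_\pi)_\bz=0\quad\text{unless}\quad 0\le j\le\ell'(\bz).
\end{equation}

\begin{thm}\label{main}
Let $a,b<\ka$. Then all complexes $\cQ_\pi$ are acyclic. Consequently $\cN^j=0$ and $\cD_j=0$ for $j>0$, and $\Phi$ induces
an isomorphism of vertex algebras $\cD_0\simeq\cN^0$.
\end{thm}
\begin{proof}
The second assertion follows from the first by \eqref{decomp}, Proposition~\ref{Neumann} and \eqref{factor}.
We prove the first by induction on $m$.

{\it Step 1.} We claim that for every $\bz$,
\begin{equation}\label{depth}
\depth_\bz\cQ_\pi\ge m-\ell(\bz)-1 .
\end{equation}
Let $|\mathbf k|=k\ge1$. By induction, $\cK(C^*_{\pi-\mathbf k}\T\Lambda_{\mathbf k})$ is quasi-isomorphic to
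$\cV_{\pi-\mathbf k}\T\Lambda_{\mathbf k}$. This is a module on the source of \eqref{finite}, which is smooth of dimension $m-k$.
At any point over $\bz$ it has projective dimension at most $\ell(\bz)$, by Proposition~\ref{Neumann}.
Local cohomology commutes with finite push-forward. So the Auslander--Buchsbaum formula gives
$\depth_\bz\cK(Y^k)\ge m-k-\ell(\bz)$.

By \eqref{Koszul}, the module $C_\pi^*/\bar C_\pi^*$ has a resolution with $Y^k$ in degree $k-1$. Hence
$\cK(C_\pi^*/\bar C_\pi^*)$ has depth at least $m-\ell(\bz)-1$. By Proposition~\ref{Dirichlet}, so does $\cK_\pi$.
Finally, $\depth_\bz\cV_\pi\ge m-\ell(\bz)$. This proves \eqref{depth}.

{\it Step 2.} Suppose that $\cQ_\pi$ is not acyclic. Let $s$ be the dimension of the support of its cohomology, and let $X$ be
any $s$-dimensional component of this support. Let $i$ be the least index such that the support of $H^i(\cQ_\pi)$ contains $X$.
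At a general point $\bz\in X$, each $H^j(\cQ_\pi)$ is zero or Cohen--Macaulay of dimension $s$. So
$\depth_\bz\cQ_\pi=s+i$. Combining \eqref{depth} with \eqref{key}, we find
\[
\big(\delta(\bz)-s\big)+\delta_2(\bz)+\big(\ell'(\bz)-i\big)\le1 .
\]
The three summands are non-negative, the last one by \eqref{range}.

If $\delta_2(\bz)=0$, then $s\ge m-1$ and $i=\ell'(\bz)=0$. If $\delta_2(\bz)=1$, then $\delta(\bz)=s$ and $i=\ell'(\bz)$, and the
only multiple point of $\bz$ has multiplicity $m-s+1$. Since $\ell'_1=\ell'_2=0$, in both cases
\[
i=\ell'(\bz)=\ell'_{m-s+1}.
\]
By \eqref{range}, the cohomology of $\cQ_\pi$ at $\bz$ is concentrated in degree $i$. Moreover, $i$ does not depend on $X$.

{\it Step 3.} Thus $H^i(\cQ_\pi)$ has Krull dimension $s$, and all other cohomology modules have smaller dimension.
So the alternating sum of their Hilbert series, multiplied by $(1-q)^s$, has a non-zero limit at $q=1$.
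But this alternating sum is a coefficient of $\cJ_\la-q^{d(\la)}\cI_\la$, which is zero by Proposition~\ref{char}.
This contradiction completes the induction.
\end{proof}

\subsection{The dual group \texorpdfstring{$U(n)$}{U(n)}}
For the duality between $U(N)$ and $U(n)$ one adds a pair of fermions. Let $F_1$ be generated by
$\Gamma\in\det V^*\T\det U$ and the dual field $\bar\Gamma$. Then $\widehat\mgl(U)$ acts on $F\T F_1$ with central term
$N\tr(xy)+\tr x\tr y$, and it commutes with $\widehat\fg$. The Neumann algebra
\[
\widetilde\cN=H^\bullet(\fg[t],\fg;B\T F\T F_1)=\bigoplus_{s\in\bZ}\widetilde\cN(s)
\]
is graded by the charge of $F_1$.

The neutral component of the affine Grassmannian of $GL(U)$ is the product of $\Gr$ and the formal group with Lie algebra
$\mathrm{Id}\T t^{-1}\bC[t^{-1}]$. So its Dolbeault homology is $\mathcal H\T\cD_\bullet$, where
$\mathcal H=\bC[\mathrm{Id}\,t^{-1},\mathrm{Id}\,t^{-2},\dots]$. The other components are its translates by the powers of
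$g=\operatorname{diag}(t^{-1},1,\dots,1)$. So the full Dirichlet homology is the sum of the spectral flows
$g^s(\mathcal H\T\cD_\bullet)$, $s\in\bZ$.

\begin{cor}\label{unitary}
Let $a,b<\ka$. Then both sides are concentrated in degree zero, and $\Phi$ extends to an isomorphism of vertex algebras
$\mathcal H\T\cD_0\simeq\widetilde\cN(0)$. For every $s$, the module $\widetilde\cN(s)$ over this algebra is
$g^s(\mathcal H\T\cD_0)$.
\end{cor}
\begin{proof}
The algebra $\msl(V)[t]$ acts trivially on $F_1$. Dropping the Fock factors of the $L_\la$, we see that $\widetilde\cN(0)$ is
isomorphic, as a graded space, to the product of $\cN^\bullet$ and the charge zero part of $F_1$. By Theorem~\ref{main} it lies
in degree zero and has the same character as $\mathcal H\T\cD_0$.

Extend $\Phi$ using the current of $\mathrm{Id}\in\mgl(U)$. This current is $n\,{:}\Gamma\bar\Gamma{:}$ plus a current of $F$.
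Filter by the number of creation modes of ${:}\Gamma\bar\Gamma{:}$. The associated graded map is injective because $\Phi$ is
injective on $\cD_0$. So the extended map is bijective.

The loop $g$ acts on $F\T F_1$ by shifting the modes of $\Gamma$, of the $N$ fermions $\chi(v\T u_1)$, where $u_1$ is the first
basis vector of $U$, and of their duals. It raises the charge of $F_1$ by one. It commutes with $\widehat\fg$, because the normal
ordering constants from $F$ and $F_1$ are $\tr x$ and $-\tr x$. So $g^s$ maps $\widetilde\cN(0)$ bijectively to
$\widetilde\cN(s)$, and it transforms the generating fields by the spectral flow.
\end{proof}

\section{Fundamental theorems for arcs and fermions}\label{Fundamental}
We now remove the bound on the number of flavors. The complexes $\cQ_\pi$ need not be acyclic any more, but
Theorem~\ref{main} restricts their support.

\begin{lem}\label{support}
Let $\pi$ be multilinear. If all multiplicities of $\bz\in\bC^m$ are less than $\ka$, then $\cQ_\pi$ is acyclic at $\bz$.
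\end{lem}
\begin{proof}
Color the first $p$ coordinates with $\ka-1$ colors and the last $r$ coordinates with $\ka-1$ other colors, so that equal
coordinates get different colors. This defines a multidegree $\pi'$ with $a=b=\ka-1$, and $\bz$ has trivial stabilizer
in $S_{\pi'}$. Put $H=H^j(\cQ_\pi)$. By Theorem~\ref{main}, $H^{S_{\pi'}}=H^j(\cQ_{\pi'})=0$.
The module $H$ maps onto the sum of its fibers along the orbit of $\bz$. The invariants of this sum are isomorphic to the
fiber at $\bz$. So this fiber is zero, and Nakayama's lemma applies.
\end{proof}

\begin{thm}\label{FT}
For all $a$ and $b$, one has $\cN^j=0$ for $j>0$, and $\Phi$ is surjective. If $n\ge2$, then $\cD_0=\overline\cW\simeq\cN^0$.
\end{thm}
\begin{proof}
The first two assertions are Proposition~\ref{Neumann} and Lemma~\ref{injective}. Let $n\ge2$. By \eqref{factor} it remains to
prove that the last term of the exact sequence
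\begin{equation}\label{ses}
0\to\cV_\pi\to H^0(\cK_\pi)\to H^0(\cQ_\pi)\to0
\end{equation}
is zero. We may assume that $\pi$ is multilinear.

Suppose that $H^0(\cQ_\pi)\ne0$. Let $\fp$ be a minimal prime of its support, of height $h$, and let $\bz$ be a general point
of the zero set of $\fp$. By Lemma~\ref{support}, some multiplicity of $\bz$ is at least $\ka$. So Lemma~\ref{length} gives
\[
\ell(\bz)\le m-\delta(\bz)-n\le h-2 .
\]
By Proposition~\ref{Neumann}, the module $(\cV_\pi)_\fp$ has depth at least two. The module $H^0(\cQ_\pi)_\fp$ has finite
length, so \eqref{ses} splits at $\fp$. This is impossible, because $H^0(\cK_\pi)$ is torsion-free.
\end{proof}

\section{Duality for SQCD with \texorpdfstring{$N$}{N} flavors}\label{SQCD}
In this section $a=b=N$ and there is no space $U$.

\subsection{Characters}
Let $\bW_\la$ and $W_\la$ be the global and local Weyl modules of $\msl(V)[t]$, indexed by partitions with $\la_N=0$.
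The character of $W_\la$ is the $q$-Whittaker polynomial $p_\la$. The module $\bW_\la$ has a filtration by shifts of $W_\la$,
finite in each degree, with graded multiplicity $c_\la=\prod_{i<N}(q)^{-1}_{\la_i-\la_{i+1}}$. We quote two more facts.

First, $H_j(\msl(V)[t],\msl(V);\bW_\la\T W_\mu)$ is $\bC$ if $j=0$ and $\mu$ is dual to $\la$, and it is zero otherwise
\cite{CI,Kl}.

Second, put $X=x_1\cdots x_N$ and $Y=y_1\cdots y_N$. By the Howe duality for currents \cite[Theorem B]{FKM}, each symmetric
power of $V\T\bC^N[t]$ has a finite filtration whose quotients are direct sums of shifted global Weyl modules.
The total multiplicity of $\bW_\la$ in the symmetric algebra is $p_\la(x;q)\sum_{i\ge0}X^i/(q)_i$. The corresponding
equality of characters is the Cauchy identity
\begin{equation}\label{Cauchy}
\sum_{\la_N=0}c_\la\,p_\la(x;q)\,p_\la(y;q)=Z\cdot(XY;q)_\infty .
\end{equation}

\begin{lem}\label{chardet}
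The cohomology $H^\bullet(\fg[t],\fg;B\T F_{\det})$ is concentrated in degree zero, and its character is
$Z\,(-q^{1/2}X;q)_\infty(-q^{1/2}Y;q)_\infty$.
\end{lem}
\begin{proof}
We have $B^*=S(V\T\bC^N[t])\T S(V^*\T\bC^N[t])$. Filter both factors as above. The first fact shows that
$H_\bullet(\msl(V)[t],\msl(V);B^*)$ is concentrated in degree zero. By \eqref{Cauchy} its character is
\[
Z\,(XY;q)_\infty\sum_{i,j\ge0}\frac{X^iY^j}{(q)_i(q)_j},
\]
and $\mathrm{Id}$ acts on the term $(i,j)$ by $N(i-j)$.

The algebra $F_{\det}$ is a sum of Fock modules, one for each $s\in\bZ$. The top of the $s$-th module has degree $s^2/2$, and
$\mathrm{Id}$ acts on it by $Ns$. The dual Fock modules are free of rank one over the enveloping algebra of $\mathrm{Id}\T t\bC[t]$.
So passing to $\fg[t]$ creates no higher homology, and it multiplies the term $(i,j)$ by $q^{(i-j)^2/2}$.
Now use the Durfee rectangle identity
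\[
\frac1{(q)_i(q)_j}=\sum_k\frac{q^{(i-k)(j-k)}}{(q)_k(q)_{i-k}(q)_{j-k}} .
\]
Together with Euler's identities, it shows that the resulting sum over $i$ and $j$ equals
$(-q^{1/2}X;q)_\infty(-q^{1/2}Y;q)_\infty/(XY;q)_\infty$.
\end{proof}

\subsection{The duality theorem}
The fields
\[
M_{\al\be}=\phi_\al\cdot\bar\phi_\be,\qquad \psi_Y=\det(\phi)\,\Gamma,\qquad\psi_Z=\det(\bar\phi)\,\bar\Gamma
\]
are $\fg[t]$-invariant. Their only singular operator product is $\psi_Y(z)\psi_Z(w)\sim\det M(w)/(z-w)$.

\begin{thm}\label{detYZ}
The ordered monomials in the derivatives of $M_{\al\be}$, $\psi_Y$ and $\psi_Z$, without repeated odd factors, form a basis of
$H^\bullet(\fg[t],\fg;B\T F_{\det})$.
\end{thm}
\begin{proof}
The generating function of these monomials is the character in Lemma~\ref{chardet}. So it suffices to prove that they are
linearly independent. The elements $\pa^jM_{\al\be}\in B$ are algebraically independent, as one sees by setting $\bar\phi$ equal
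to the identity matrix. Filter $F_{\det}$ by the number of fermions. The associated graded algebra is the exterior algebra on the
$\pa^j\Gamma$ and $\pa^j\bar\Gamma$. The element $\pa^j\psi_Y$ is $\det(\phi)\,\pa^j\Gamma$ plus a $B$-linear combination of lower
derivatives of $\Gamma$, and similarly for $\psi_Z$. Hence the exterior monomials in the $\pa^j\psi_Y$ and $\pa^j\psi_Z$ are
linearly independent over the fraction field of $B$. The theorem follows.
\end{proof}

\end{document}
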